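\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}

\title[Ergodic averages along Hardy field sequences]{A short proof of the pointwise ergodic theorem along Hardy field sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
O'Keeffe proved that the averages $\frac1N\sum_{n\le N}f(T_1^{\lfloor P_1(n)\rfloor}\cdots T_d^{\lfloor P_d(n)\rfloor}x)$ converge almost everywhere for $f\in L^p$, $1<p<\infty$, when the $T_i$ commute and the $P_i$ are non-polynomial Hardy field functions with distinct positive finite growth rates. We give a short proof that uses no Littlewood--Paley theory, Calder\'on--Zygmund theory or transference. We smooth the averages by a random walk whose steps are drawn from the averages themselves. The maximal inequality then follows from Doob's inequality and one $L^2$ estimate. The same idea gives the full $r$-variational inequality, $r>2$, for the whole class.
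\end{abstract}

\maketitle

\section{Introduction}

Let $T_1,\dots,T_d$ be commuting, invertible, bimeasurable, measure preserving transformations of a $\sigma$-finite measure space $(X,\mu)$. For $y\in\Z^d$ write $T^y=T_1^{y_1}\cdots T_d^{y_d}$ and $T^yf=f\circ T^y$.

A \emph{Hardy field} is a field of germs at $+\infty$ of real functions that is closed under differentiation. Its elements eventually have constant sign, so they are eventually monotone and have limits in $[-\infty,\infty]$. The \emph{growth rate} of $u$ is $\tau(u)=\inf\{\alpha:|u(x)|\le x^\alpha\text{ for all large }x\}$. Throughout, $P_1,\dots,P_d$ are Hardy field functions such that
\begin{enumerate}
\item[(H1)] the numbers $c_i=\tau(P_i)$ are distinct and lie in $(0,\infty)$;
\item[(H2)] for every $i$ and every integer $k\ge1$, $|P_i(x)|/x^k$ tends to $0$ or to $\infty$.
\end{enumerate}
Every family in the class $\mathcal P$ of \cite{OK} satisfies these conditions. Integer growth rates, as in $x\log x$, are allowed. Put $P=(P_1,\dots,P_d)$ and
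\[
a(n)=(\lfloor P_1(n)\rfloor,\dots,\lfloor P_d(n)\rfloor),\qquad A_N=\frac1N\sum_{n=1}^NT^{a(n)}.
\]
Finitely many initial values $a(n)\in\Z^d$ may be chosen arbitrarily.

\begin{theorem}[{\cite[Theorem 1.1 and Corollary 1.4]{OK}}]\label{main}
Let $1<p<\infty$ and $f\in L^p(X)$. Then $A_Nf$ converges almost everywhere, and $\|\sup_N|A_Nf|\|_p\le C_{a,p}\|f\|_p$.
\end{theorem}

\subsection*{Previous work}
For $d=1$, pointwise convergence is due to Wierdl \cite{Wi} for $P(x)=x^c$ and to Boshernitzan and Wierdl \cite{BW} for Hardy field functions; see \cite{BKQW,BMS} for later developments. The general case is due to O'Keeffe \cite{OK}, and his is the only proof of it that I know. It uses an inverse theorem for exponential sums, based on an inductive sublevel set estimate. It continues with transference to $\Z^d$, a major/minor arc decomposition, approximation by oscillatory integrals, Littlewood--Paley and Calder\'on--Zygmund theory, and a variational theorem of Jones, Seeger and Wright \cite{JSW}. He obtains $r$-variational bounds along lacunary sets of $N$. He obtains them along all $N$ when each $P_i$ is asymptotic to a constant multiple of a non-integer power.

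Fragkos \cite[Proposition 3.4]{Fr} recently gave another proof for $d=1$ and $P(x)=x^c$, $c>1$. It uses approximation by oscillatory integrals, the Magyar--Stein--Wainger sampling principle, Littlewood--Paley theory and a bootstrapping theorem from \cite{MSZ}. The standard general routes from Fourier decay to $L^p$ bounds \cite{DR,JSW,MSZ} also go through Littlewood--Paley theory.

\subsection*{What is new}
The main contribution is a simpler proof of Theorem \ref{main}. Beyond calculus and basic measure theory, it uses only Doob's maximal inequality, the spectral theorem, van der Corput's differencing inequality and Poisson summation. Write $e(x)=e^{2\pi ix}$ and $m_N(\xi)=\frac1N\sum_{n\le N}e(\xi\cdot a(n))$. The proof has two independent halves, joined by the following property.

\medskip\noindent
\emph{There are $C,\delta>0$ such that for each $\xi\in\T^d\setminus\{0\}$ there is $R=R(\xi)>0$ with}
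\begin{equation}\label{S}
|1-m_N(\xi)|\le C(N/R)^\delta,\qquad |m_N(\xi)|\le C(R/N)^\delta\qquad(N\ge1).\tag{S}
\end{equation}

Section \ref{erg} proves the conclusions of Theorem \ref{main} for any sequence $a$ satisfying \eqref{S}. The step that I believe to be new is to smooth $B_k=A_{2^k}$ by
\[
H_k^t=\exp\Bigl(-t\sum_{0\le j<k}(2-B_j-B_j^*)\Bigr).
\]
Keeping one term of the exponential series gives $B_kH_k^t\le t^{-1}e^{2t}H^t_{k+1}$, and Doob's inequality controls the right side on every $L^q$, $q>1$. This loss of $1/t$ is played against an arbitrarily high power of $t$ gained on $L^2$.

Section \ref{exp} proves \eqref{S}. A Vandermonde determinant replaces the sublevel set induction of \cite{OK}, and one positive majorant removes the floors. We do not need the relation $x^j|P_i^{(j)}(x)|\asymp|P_i(x)|$ for large $j$, which is used in \cite[Section 4]{OK} but fails for $x\log x$.

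Section \ref{var} is not needed for Theorem \ref{main}. It shows that the same smoothing gives the variational inequalities of \cite{OK}, and extends the one along all $N$ to the whole class. Let
\[
V^r(z_N)=\sup_N|z_N|+\sup_{N_0<\dots<N_J}\Bigl(\sum_{j<J}|z_{N_{j+1}}-z_{N_j}|^r\Bigr)^{1/r}.
\]

\begin{theorem}\label{variation}
For $1<p<\infty$ and $r>2$ we have $\|V^r(A_Nf:N\in\N)\|_p\le C_{a,p,r}\|f\|_p$.
\end{theorem}

Several ingredients are borrowed. Lemma \ref{rota} is Rota's \cite{Ro}, and its use in harmonic analysis goes back to Stein \cite{St}. The approximate identities $1-(1-e^{-tL})^D$ are a standard device; see for example \cite{BK}. Balancing two bounds on indicator functions is an argument of Bourgain \cite{Bo}. Lemma \ref{vdc} is a crude form of van der Corput's derivative test \cite{GK}. Lemma \ref{smooth} adapts the usual argument for curves of finite type \cite{SW}, and the majorant in Lemma \ref{floor} is of the kind used in discrepancy theory. We prove each of these steps.

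Implied constants may depend on the sequence and on fixed exponents and orders ($p,q,r,D$, orders of derivatives). They never depend on $f$, the system, the scale, the frequency or $t$.

\section{From (S) to the ergodic theorem}\label{erg}

All linear operators built from the $A_N$ below have the form $K=\sum_y\kappa(y)T^y$ with $\kappa\in\ell^1(\Z^d)$ real. They commute, and $K^*=\sum_y\kappa(y)T^{-y}$. We write $1$ for the identity, and $K\le K'$ if $\kappa\le\kappa'$. We call $K$ an \emph{average} if $\kappa$ is a probability distribution. By the spectral theorem, each $f\in L^2$ has a spectral measure $\sigma_f$ on $\T^d$, of mass $\|f\|_2^2$, with
\begin{equation}\label{spec}
\|Kf\|_2^2=\int|\widehat K|^2\,d\sigma_f,\qquad \widehat K(\xi)=\sum_y\kappa(y)e(\xi\cdot y).
\end{equation}
Doob's inequality states that a martingale $(M_k)_{k\le J}$ satisfies $\|\max_k|M_k|\|_q\le q'\|M_J\|_q$ for $1<q<\infty$, where $q'=q/(q-1)$.

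\begin{lemma}[Rota]\label{rota}
Let $W_0,W_1,\dots$ be averages, $U_0=1$ and $U_k=W_0\cdots W_{k-1}$. Then $\|\sup_k|U_kU_k^*f|\|_q\le q'\|f\|_q$ for $1<q<\infty$.
\end{lemma}

\begin{proof}
Let $Y_j\in\Z^d$ be independent random variables whose laws are the coefficients of $W_j$. Put
\[
Z_k=Y_0+\dots+Y_{k-1},\qquad F_k(x)=(U_k^*f)(T^{Z_k}x),
\]
so that $U_kU_k^*f=\E F_k$. Fix $J$. Since $U_k^*=\E T^{-Z_k}$, for $k\le J$ and almost every $x$ we have
\[
F_k(T^{-Z_J}x)=(U_k^*f)(T^{-Y_k-\dots-Y_{J-1}}x)=\E\bigl[f(T^{-Z_J}x)\mid Y_k,\dots,Y_{J-1}\bigr].
\]
Read from $k=J$ down to $k=0$, this is a martingale. Apply Doob's inequality for each $x$, integrate in $x$, and use that $T^{-Z_J}$ preserves $\mu$. This gives
\[
\E\int\max_{k\le J}|F_k|^q\,d\mu\le(q')^q\|f\|_q^q.
\]
Now apply Jensen's inequality and let $J\to\infty$.
\end{proof}

\subsection*{The maximal inequality}
Given $p>1$, fix $q>1$ and an integer $D\ge1$ with $p_0:=q(1+1/D)<p$. For $k\ge0$ and $t>0$ put
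\begin{equation}\label{W}
B_k=A_{2^k},\qquad W_k=e^{-t(1-B_k)}=e^{-t}\sum_{j\ge0}\frac{t^jB_k^j}{j!},\qquad H_k^t=U_kU_k^*,
\end{equation}
with $U_k$ as in Lemma \ref{rota}. Each $W_k$ is an average, and $(H_k^t)^s=H_k^{st}$. By the binomial theorem,
\begin{equation}\label{split}
B_k=\sum_{s=1}^D(-1)^{s+1}\binom Ds B_kH_k^{st}+B_k(1-H_k^t)^D.
\end{equation}

\emph{The sum in \eqref{split}.} The series in \eqref{W} shows that $W_k\ge te^{-t}B_k$ and $W_k^*\ge e^{-t}\cdot1$. Hence
\[
H_{k+1}^t=W_kW_k^*H_k^t\ge te^{-2t}B_kH_k^t,
\]
and Lemma \ref{rota}, applied to $|f|$, gives
\begin{equation}\label{Lq}
\bigl\|\sup_k|B_kH_k^tf|\bigr\|_q\lesssim t^{-1}\|f\|_q\qquad(0<t\le D).
\end{equation}

\emph{The last term in \eqref{split}.} Its symbol vanishes at $\xi=0$. For $\xi\ne0$ put $u_k=2^k/R(\xi)$. Since $|1-m_N|\le2$, the first bound in \eqref{S} also holds with the smaller exponent $\delta/(8D)$. Summing a geometric series, we get
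\begin{equation}\label{Lambda}
\Lambda_k^D\lesssim u_k^{\delta/8},\qquad\text{where }\Lambda_k=\sum_{j\le k}|1-m_{2^j}(\xi)|.
\end{equation}
The symbol of $H_k^t$ is $e^{-tz}$ with $0\le z\le2\Lambda_k$. So the symbol of $B_k(1-H_k^t)^D$ is
\[
O\bigl(t^Du_k^{\delta/8}\min(1,u_k^{-\delta})\bigr).
\]
The sum over $k$ of the squares of these bounds is $O(t^{2D})$, whatever the value of $R$. By \eqref{spec},
\begin{equation}\label{L2}
\bigl\|\sup_k|B_k(1-H_k^t)^Df|\bigr\|_2^2\le\sum_k\|B_k(1-H_k^t)^Df\|_2^2\lesssim t^{2D}\|f\|_2^2.
\end{equation}

\emph{Choosing $t$.} Let $\M f=\sup_kB_k|f|$, so that $\sup_N|A_Nf|\le2\M f$. Let $\mu(E)<\infty$ and $0<\alpha\le1$, and take $t=\alpha^{1/D}$. By \eqref{split}, \eqref{Lq}, \eqref{L2} and Chebyshev's inequality,
\[
\mu\{\M\mathbf 1_E>\alpha\}\lesssim\bigl((t\alpha)^{-q}+t^{2D}\alpha^{-2}\bigr)\mu(E)\le2\alpha^{-p_0}\mu(E).
\]
To pass to $f\in L^p$, note that $|f|\le\lambda+\sum_{j\ge0}2^j\lambda\mathbf 1_{\{|f|>2^j\lambda\}}$ for every $\lambda>0$. Let $\alpha_j=2^{-j}(j+1)^{-2}$, so that $\sum_j2^j\alpha_j<2$. Then
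\[
\mu\{\M f>3\lambda\}\le\sum_j\mu\{\M\mathbf 1_{\{|f|>2^j\lambda\}}>\alpha_j\}\lesssim\sum_j\alpha_j^{-p_0}\mu\{|f|>2^j\lambda\}.
\]
Integrating against $\lambda^{p-1}d\lambda$ gives $\|\M f\|_p^p\lesssim\sum_j\alpha_j^{-p_0}2^{-jp}\|f\|_p^p\lesssim\|f\|_p^p$, because $p_0<p$.

\subsection*{Convergence}
This step is standard (compare \cite{RW}). Let $\Pi$ be the orthogonal projection of $L^2$ onto the functions invariant under all the $T_i$. Fix $\lambda>1$ and put $N_k=\lceil\lambda^k\rceil$. By the maximal inequality, the $f\in L^2$ with $A_{N_k}f\to\Pi f$ a.e.\ form a closed subspace. It contains the invariant functions. It also contains every $f$ whose spectral measure is carried by one of the closed sets
\[
\Omega_L=\{\xi:|m_N(\xi)|\le LN^{-\delta}\text{ for all }N\},\qquad L\in\N,
\]
because then $\Pi f=0$ and $\sum_k\|A_{N_k}f\|_2^2<\infty$. By \eqref{S} these sets increase to $\T^d\setminus\{0\}$. So, by the spectral theorem, the subspace is all of $L^2$.

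If $f\ge0$ and $N_k\le N\le N_{k+1}$, then
\[
\frac{N_k}{N_{k+1}}A_{N_k}f\le A_Nf\le\frac{N_{k+1}}{N_k}A_{N_{k+1}}f.
\]
Letting $\lambda\downarrow1$ along a sequence, and using linearity, we get $A_Nf\to\Pi f$ a.e.\ for all $f\in L^2$. Since $L^2\cap L^p$ is dense in $L^p$, the maximal inequality extends a.e.\ convergence to $L^p$. Thus \eqref{S} implies Theorem \ref{main}.

\section{Proof of (S)}\label{exp}

The following well-known fact is all that we use about Hardy fields.

\begin{lemma}\label{hardy}
For each integer $s\ge0$ we have $|P_i^{(s)}(x)|=x^{c_i-s+o(1)}$ and $xP_i^{(s+1)}(x)/P_i^{(s)}(x)\to c_i-s$.
\end{lemma}

\begin{proof}
If $u\neq0$ lies in a Hardy field, then $xu'/u$ has a limit in $[-\infty,\infty]$. Indeed, if $u'\ne0$ then $(u/u')'$ has a limit, and by l'H\^opital's rule so does $u/(xu')$, which eventually has constant sign. By l'H\^opital's rule again, $\lim xu'/u=\lim\log|u|/\log x=\tau(u)$.

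By induction it now suffices to show that if $u=P_i^{(s)}$ has $\tau(u)=c_i-s$, then $\tau(u')=c_i-s-1$. If $c_i\neq s$, this holds because $xu'/u$ has a finite nonzero limit. If $c_i=s$, then $xu'/u\to0$ gives $\tau(u')\le-1$. Suppose $\tau(u')<-1$. Then $u=L+O(x^{-\eps})$ for some $L\in\R$ and $\eps>0$, and $L\ne0$ because $\tau(u)=0$. Hence $P_i(x)/x^s\to L/s!$, contrary to (H2).
\end{proof}

Van der Corput's inequality \cite[Chapter 2]{GK} states that if $|z_n|\le1$, $I$ is an interval of length at most $M$, and $1\le H\le M$, then
\[
\Bigl|\frac1M\sum_{n\in I}z_n\Bigr|^2\lesssim\frac1H+\frac1H\sum_{1\le h\le H}\Bigl|\frac1M\sum_{n\in I\cap(I-h)}z_{n+h}\overline{z_n}\Bigr|.
\]

\begin{lemma}\label{vdc}
Let $j\in\N$, $M\ge1$ and $\lambda>0$. Let $g$ be a real $C^{j+1}$ function on an interval $I$ of length at most $M$, with $|g^{(j)}|\asymp\lambda$ and $|g^{(j+1)}|\lesssim\lambda/M$. Then
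\[
\Bigl|\frac1M\sum_{n\in I}e(g(n))\Bigr|\lesssim\eps^{4^{-j}},\qquad\text{where }\eps=\lambda+\frac1{\lambda M^j}.
\]
The constant depends only on $j$ and the constants in the hypotheses.
\end{lemma}

\begin{proof}
We may assume $\eps\le1$. If $j=1$, the sum is $\int_Ie(g)+O(1+M\lambda)$, and integration by parts bounds the integral by $O(1/\lambda)$. So the sum is $O(M\eps)$.

Let $j\ge2$ and $H=\min(M,\eps^{1/2}/\lambda)$. From the definition of $\eps$, which implies $\eps\ge M^{-j/2}\ge M^{1-j}$, we get
\[
1/H\le\eps^{1/j},\qquad H\lambda\le\eps^{1/2},\qquad(H\lambda M^{j-1})^{-1}\le\eps^{1/2}.
\]
For $1\le h\le H$, the function $g(x+h)-g(x)$ satisfies the hypotheses on $I\cap(I-h)$ with $(j-1,h\lambda)$ in place of $(j,\lambda)$. Its value of $\eps$ is therefore at most $2\eps^{1/2}H/h$. By van der Corput's inequality and induction, the square of the left side is
\[
\lesssim\eps^{1/j}+\frac1H\sum_{1\le h\le H}(\eps^{1/2}H/h)^{4^{1-j}}\lesssim\eps^{2\cdot4^{-j}}.\qedhere
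\]
\end{proof}

For real $M\ge1$ let $\E_M$ denote the average over the integers $n\in(M,2M]$. For $\theta\in\R^d$ put
\[
|\theta|=\max_i|\theta_i|,\qquad\rho_M(\theta)=\max_i|\theta_iP_i(M)|,\qquad S_M(\theta)=\E_M\,e(\theta\cdot P(n)).
\]

\begin{lemma}\label{smooth}
There is $\eta\in(0,\frac12]$ such that $|S_M(\theta)|\lesssim\rho_M(\theta)^{-\eta}$ for all large $M$ and all $0<|\theta|\le M$.
\end{lemma}

\begin{proof}
Put $g=\theta\cdot P$ and $\rho=\rho_M(\theta)$. We may assume $\rho\ge1$. Fix an integer $s\ge1$ and put $\Gamma_s=M^s\max_i|\theta_iP_i^{(s)}(M)|$. Write $(c)_l=c(c-1)\cdots(c-l+1)$, with $(c)_0=1$. By Lemma \ref{hardy}, on $[M,2M]$ we have $|P_i^{(s)}(x)|\asymp|P_i^{(s)}(M)|$ and
\[
x^{s+l}g^{(s+l)}(x)=\sum_{i=1}^d\bigl((c_i-s)_l+o(1)\bigr)\,\theta_ix^sP_i^{(s)}(x)\qquad(0\le l\le d),
\]
where the $o(1)$ terms do not depend on $\theta$. The matrix $((c_i-s)_l)_{0\le l<d,\,1\le i\le d}$ has the Vandermonde determinant $\prod_{i<i'}(c_{i'}-c_i)\ne0$. So for large $M$ and all $x\in[M,2M]$,
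\[
\max_{s\le j<s+d}M^j|g^{(j)}(x)|\asymp\Gamma_s,\qquad M^{s+d}|g^{(s+d)}(x)|\lesssim\Gamma_s.
\]
In particular the functions $M^jg^{(j)}/\Gamma_s$, $s\le j<s+d$, have derivatives $O(1/M)$. Hence $(M,2M]$ splits into $O(1)$ equal intervals, on each of which one of these functions has absolute value $\asymp1$. Lemma \ref{vdc}, with $\lambda=\Gamma_sM^{-j}$, and the trivial bound $|S_M|\le1$ give
\begin{equation}\label{bracket}
|S_M(\theta)|\lesssim\bigl(\Gamma_sM^{-s}+\Gamma_s^{-1}\bigr)^{4^{-s-d}}.
\end{equation}

If $\rho\le M^{1/2}$, take $s=1$. Then $\Gamma_1\asymp\rho$ because all $c_i\ne0$, so the bracket in \eqref{bracket} is $O(\rho^{-1})$.

If $\rho>M^{1/2}$, take a fixed $s\ge2\max_ic_i+4$, so that $\rho\le M^{s/2}$. Lemma \ref{hardy} gives $\rho^{1/2}\le\rho M^{-1/4}\lesssim\Gamma_s\lesssim\rho$, so the bracket is $O(\rho^{-1/2})$.
\end{proof}

Fix $0<b<\min(1,c_1,\dots,c_d)$ and put $\delta=b\eta/(d+1)$.

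\begin{lemma}\label{floor}
For all large $M$ and $0<|\xi|\le\frac12$ we have $|\E_M\,e(\xi\cdot a(n))|\lesssim\rho_M(\xi)^{-\eta}+M^{-\delta}$.
\end{lemma}

\begin{proof}
Let $\eps=M^{-\delta}$ and $\phi=\eps^{-d}\mathbf 1_{[-\eps,0]^d}*\mathbf 1_{[0,1+\eps]^d}$. Then $\phi\ge0$, $\phi=1$ on $[0,1]^d$, and $\widehat\phi(\theta)=\int\phi(v)e(-\theta\cdot v)\,dv$ satisfies
\[
|\widehat\phi(\theta)|\le\widehat\phi(0)=(1+\eps)^d,\qquad|\widehat\phi(\theta)|\lesssim\eps^{-d}\prod_i(1+|\theta_i|)^{-2}.
\]
For $v\in\R^d$, Poisson summation gives
\[
\Phi_\xi(v):=\sum_{y\in\Z^d}\phi(v-y)e(\xi\cdot y)=\sum_{h\in\Z^d}\widehat\phi(\xi+h)e((\xi+h)\cdot v).
\]
In the first sum the term $y=\lfloor v\rfloor$ has weight $1$, and all weights are nonnegative. Hence
\begin{equation}\label{major}
|e(\xi\cdot\lfloor v\rfloor)-\Phi_\xi(v)|\le\Phi_0(v)-1.
\end{equation}
For $|\theta|\ge\frac12$ we have $|S_M(\theta)|\lesssim|\theta|^{1/2}M^{-b\eta}$. This follows from Lemma \ref{smooth} if $|\theta|\le M$, since $\rho_M(\theta)\gtrsim M^b$, and it is trivial otherwise. So the terms $h\ne0$ contribute $O(\eps^{-d}M^{-b\eta})=O(\eps)$ to $\E_M\Phi_\xi(P(n))$. That is,
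\[
\E_M\Phi_\xi(P(n))=\widehat\phi(\xi)S_M(\xi)+O(\eps)\qquad(|\xi|\le\tfrac12).
\]
For $\xi=0$ this equals $1+O(\eps)$. Averaging \eqref{major} over $v=P(n)$ therefore gives $|\E_M\,e(\xi\cdot a(n))|\lesssim|S_M(\xi)|+\eps$, and Lemma \ref{smooth} finishes the proof.
\end{proof}

\begin{proof}[Proof of \eqref{S}]
Choose $M_0\ge1$ so that Lemma \ref{floor} holds for $M\ge M_0$, and so that each $x^{-b}|P_i(x)|$ is continuous, increasing and at least $1$ on $[M_0,\infty)$. This is possible by Lemma \ref{hardy}. For $0<|\xi|\le\frac12$, let $R$ be the least real number $x\ge M_0$ with $\rho_x(\xi)\ge1$.

If $M\ge R$ then $\rho_M(\xi)\ge(M/R)^b$, so Lemma \ref{floor} gives
\[
\Bigl|\sum_{M<n\le2M}e(\xi\cdot a(n))\Bigr|\lesssim M(R/M)^\delta.
\]
For $0<M<R$ this is trivial. Summing over $M=N/2,N/4,\dots$ gives the second bound in \eqref{S}.

The first bound is trivial if $N\ge R$ or $R=M_0$. Otherwise $\rho_R(\xi)=1$. For $1\le n\le R$ we have $|a_i(n)|\lesssim n^bR^{-b}|P_i(R)|$. This holds by monotonicity if $n\ge M_0$, and because the right side is at least $1$ if $n<M_0$. Hence $|1-e(\xi\cdot a(n))|\lesssim(N/R)^b\le(N/R)^\delta$ for all $n\le N$, which gives the first bound.
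\end{proof}

This completes the proof of Theorem \ref{main}.

\section{The variational inequality}\label{var}

We prove Theorem \ref{variation} for any sequence satisfying \eqref{S}. We use two more classical results. One is the Marcinkiewicz interpolation theorem. The other is L\'epingle's inequality \cite{Le}: a martingale $(M_k)_{k\le J}$ satisfies $\|V^r(M_k)\|_q\le C_{q,r}\|M_J\|_q$ for $1<q<\infty$ and $r>2$.

Let $W_k$ be as in \eqref{W}, and let $U_k,Y_k,F_k$ be as in Lemma \ref{rota} and its proof. With L\'epingle's inequality in place of Doob's, that proof gives
\begin{equation}\label{lep}
\|\E\,V^r(F_k:k\ge0)\|_q\lesssim\|f\|_q\qquad(1<q<\infty).
\end{equation}
For $k\ge0$ let $I_k=\N\cap(2^{k-1},2^k]$, and define $k(N)$ by $N\in I_{k(N)}$. Along an increasing sequence of times, each block $I_k$ is entered at most once and left at most once. Since $V^r$ includes the supremum, it follows that for every $r\ge1$,
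\begin{equation}\label{blocks}
V^r(z_N:N\in\N)\lesssim\Bigl(\sum_kV^r(z_N:N\in I_k)^r\Bigr)^{1/r}.
\end{equation}
Put $G_k^t=U_kU_{k+1}^*$, so that $(G_k^t)^s=G_k^{st}$. For any integer $D\ge1$ and $0<t\le D$ we claim the following analogues of \eqref{Lq} and \eqref{L2}:
\begin{align}
\|V^r(A_NG_{k(N)}^tf)\|_q&\lesssim t^{-1}\|f\|_q\qquad(1<q<\infty,\ r>2),\label{Vq}\\
\|V^2(A_N(1-G_{k(N)}^t)^Df)\|_2&\lesssim t^D\|f\|_2.\label{V2}
\end{align}

\begin{proof}[Proof of \eqref{Vq}]
Let $\kappa_N$ and $\nu_k$ be the coefficient sequences of $A_N$ and $W_k$. For $N\in I_k$, the quantity $N\kappa_N$ is nondecreasing in $N$, and $N\kappa_N\le2^k\kappa_{2^k}\le2^ke^tt^{-1}\nu_k$. So the random variables $w_N=\kappa_N(Y_k)/\nu_k(Y_k)$ satisfy $V^r(w_N:N\in I_k)\lesssim1/t$. Moreover $\E[w_NT^{Y_k}]=A_N$ and $\E w_N=1$, and $w_N$ is independent of $Y_0,\dots,Y_{k-1}$, hence of $F_k(x)$. Therefore
\[
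A_NG_k^tf=\E[w_NF_{k+1}]=\E\bigl[F_k+w_N(F_{k+1}-F_k)\bigr]\qquad(N\in I_k).
\]
Applying \eqref{blocks} to the second term gives $V^r(A_NG_{k(N)}^tf)\lesssim t^{-1}\E\,V^r(F_k)$ pointwise. Now use \eqref{lep}.
\end{proof}

\begin{proof}[Proof of \eqref{V2}]
Put $g_k=(1-G_k^t)^Df$. The symbol of $G_k^t$ is $e^{-tz}$ with $\operatorname{Re}z\ge0$ and $|z|\le2\Lambda_k$. So the symbol of $(1-G_k^t)^D$ vanishes at $0$, and elsewhere it is $O(t^Du_k^{\delta/8})$ by \eqref{Lambda}. As in \eqref{L2}, we get $\sum_k\|B_kg_k\|_2^2\lesssim t^{2D}\|f\|_2^2$.

For $0\le s<k$, let $\mathcal D_{k,s}$ be the partition of $(2^{k-1},2^k]$ into $2^s$ equal intervals $(N,N']$. Every subinterval with integer endpoints is a disjoint union of such intervals, at most two for each $s$. By Minkowski's inequality, this gives the Rademacher--Menshov bound (compare \cite{MSZ})
\[
V^2(A_Ng_k:N\in I_k)\lesssim|B_kg_k|+\sum_{s<k}\Delta_{k,s},\qquad\Delta_{k,s}^2=\sum_{(N,N']\in\mathcal D_{k,s}}|(A_{N'}-A_N)g_k|^2.
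\]
For $(N,N']\in\mathcal D_{k,s}$, the difference $m_{N'}-m_N$ is trivially $O(2^{-s})$, and it is $O(\min(1,u_k^{-\delta}))$ by \eqref{S}. Hence $|m_{N'}-m_N|^2\lesssim2^{-3s/2}\min(1,u_k^{-\delta/2})$, and \eqref{spec} gives
\[
\sum_{k>s}\|\Delta_{k,s}\|_2^2\lesssim2^{-s/2}t^{2D}\|f\|_2^2\,\sup_{\xi\ne0}\sum_k\min(u_k^{\delta/4},u_k^{-\delta/4})\lesssim2^{-s/2}t^{2D}\|f\|_2^2.
\]
Now \eqref{V2} follows from \eqref{blocks} with $r=2$ and Minkowski's inequality in $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{variation}]
For $l\ge0$, let $Q_lf$ be the sequence
\[
\bigl(A_Nf-A_N(1-G^t_{k(N)})^Df\bigr)_{N\in\N}\qquad\text{with }t=2^{-l}.
\]
By the binomial theorem, \eqref{Vq} and \eqref{V2}, for every $1<q<\infty$ we have
\[
\|V^r(Q_lf)\|_q\lesssim2^l\|f\|_q,\qquad\|V^r(Q_{l+1}f-Q_lf)\|_2\lesssim2^{-Dl}\|f\|_2.
\]
Choose $q\in(1,\infty)$ and $\beta\in(0,1)$ with $1/p=\beta/2+(1-\beta)/q$, and then choose $D\ge2/\beta$. Marcinkiewicz interpolation (unnecessary if $p=2$) gives
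\[
\|V^r(Q_{l+1}f-Q_lf)\|_p\lesssim2^{(1-\beta)l-\beta Dl}\|f\|_p\le2^{-l}\|f\|_p.
\]
For fixed $k$, $G_k^t\to1$ in operator norm on $L^p$ as $t\to0$. Hence $(A_Nf)_N=Q_0f+\sum_{l\ge0}(Q_{l+1}f-Q_lf)$ in each coordinate $N$. Since also $\|V^r(Q_0f)\|_p\lesssim\|f\|_p$, the triangle inequality completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BMS} V. Bergelson, S. Mondal and Y. Son, \emph{Weighted ergodic averages along subpolynomials in Hardy fields and applications}, arXiv:2609.14939 (2026).

\bibitem{BK} S. Blunck and P. C. Kunstmann, \emph{Calder\'on--Zygmund theory for non-integral operators and the $H^\infty$ functional calculus}, Rev. Mat. Iberoamericana 19 (2003), 919--942.

\bibitem{BKQW} M. Boshernitzan, G. Kolesnik, A. Quas and M. Wierdl, \emph{Ergodic averaging sequences}, J. Anal. Math. 95 (2005), 63--103.

\bibitem{BW} M. Boshernitzan and M. Wierdl, \emph{Ergodic theorems along sequences and Hardy fields}, Proc. Natl. Acad. Sci. USA 93 (1996), 8205--8207.

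\bibitem{Bo} J. Bourgain, \emph{Estimations de certaines fonctions maximales}, C. R. Acad. Sci. Paris S\'er. I Math. 301 (1985), 499--502.

\bibitem{DR} J. Duoandikoetxea and J. L. Rubio de Francia, \emph{Maximal and singular integral operators via Fourier transform estimates}, Invent. Math. 84 (1986), 541--561.

\bibitem{Fr} A. Fragkos, \emph{Pointwise ergodic theorems along $\lfloor p^c\rfloor$ for every $c>1$}, arXiv:2611.02465 (2026).

\bibitem{GK} S. W. Graham and G. Kolesnik, \emph{Van der Corput's Method of Exponential Sums}, London Math. Soc. Lecture Note Ser. 126, Cambridge University Press, 1991.

\bibitem{JSW} R. L. Jones, A. Seeger and J. Wright, \emph{Strong variational and jump inequalities in harmonic analysis}, Trans. Amer. Math. Soc. 360 (2008), 6711--6742.

\bibitem{Le} D. L\'epingle, \emph{La variation d'ordre $p$ des semi-martingales}, Z. Wahrsch. Verw. Gebiete 36 (1976), 295--316.

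\bibitem{MSZ} M. Mirek, E. M. Stein and P. Zorin-Kranich, \emph{A bootstrapping approach to jump inequalities and their applications}, Anal. PDE 13 (2020), 527--558.

\bibitem{OK} M. O'Keeffe, \emph{Pointwise convergence of ergodic averages along Hardy field sequences}, arXiv:2411.07385 (2024).

\bibitem{RW} J. Rosenblatt and M. Wierdl, \emph{Pointwise ergodic theorems via harmonic analysis}, in Ergodic Theory and its Connections with Harmonic Analysis (Alexandria, 1993), Cambridge University Press, 1995, 3--151.

\bibitem{Ro} G.-C. Rota, \emph{An ``Alternierende Verfahren'' for general positive operators}, Bull. Amer. Math. Soc. 68 (1962), 95--102.

\bibitem{St} E. M. Stein, \emph{Topics in Harmonic Analysis Related to the Littlewood--Paley Theory}, Ann. of Math. Stud. 63, Princeton University Press, 1970.

\bibitem{SW} E. M. Stein and S. Wainger, \emph{Problems in harmonic analysis related to curvature}, Bull. Amer. Math. Soc. 84 (1978), 1239--1295.

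\bibitem{Wi} M. Wierdl, \emph{Almost everywhere convergence and recurrence along subsequences in ergodic theory}, Ph.D. thesis, The Ohio State University, 1989.

\end{thebibliography}

\end{document}
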